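\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[top=3cm, bottom=2cm, left=2.3cm, right=2.3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cl}[thm]{Claim}
\newcommand{\Rm}{R_{\min}}
\newcommand{\eps}{\varepsilon}

\title{On the Minimum Ordered Ramsey Number of Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the smallest ordered Ramsey number among all orderings of a random $d$-regular graph on $n$ vertices is $n^{\Theta(\log d)}$. The previous bounds, due to Balko, Jel\'inek and Valtr, placed the exponent between $3/2-1/d$ and $O(d\log d)$. In particular, no single polynomial bounds the ordered Ramsey numbers of optimally ordered graphs of bounded degree. We then extend the method to show that every graph of maximum degree $d$ has an ordering for which the exponent is $d^{o(1)}$.
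\end{abstract}

{\bf MSC codes:} 05C55, 05C80, 05D40

{\bf Keywords:} Ordered Ramsey theory, Random regular graph, Interval chromatic number

\section{Introduction and basic definitions}

An \emph{ordering} of a graph $G$ is obtained by equipping $V(G)$ with a linear order $\prec$, and the result is called an \emph{ordered graph}. Copies of ordered graphs have to respect the order. The \emph{ordered Ramsey number} $R_o(H)$ of an ordered graph $H$ is the least $N$ for which a monochromatic copy of $H$ appears in every $2$-colouring of the edges of the ordered complete graph $K_N$. The \emph{interval chromatic number} of $H$ is the least number of independent intervals that partition $V(H)$. A graph is \emph{$r$-degenerate} if its vertices can be listed so that each has at most $r$ neighbours earlier in the list.

Graphs of bounded degree have linear Ramsey numbers by a theorem of Chv\'atal, R\"odl, Szemer\'edi and Trotter~\cite{CRST}. Balko, Cibulka, Kr\'al and Kyn\v{c}l~\cite{BCKK} and Conlon, Fox, Lee and Sudakov~\cite{CFLS} showed that this fails for ordered graphs, since even a matching has orderings with superpolynomial ordered Ramsey number. One may hope to save something of the theorem by choosing the order well.

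\begin{defn}
The \emph{minimum ordered Ramsey number} $\Rm(G)$ of a graph $G$ is the minimum of $R_o(H)$ over all orderings $H$ of $G$.
\end{defn}

Conlon et al.~\cite{CFLS} proved that $R_o(H)\le n^{32r\log\chi}$ if $H$ is $r$-degenerate and has $n$ vertices and interval chromatic number $\chi\ge2$. Placing the classes of a proper vertex colouring one after another therefore gives $\Rm(G)\le n^{O(d\log d)}$ for every $G$ of maximum degree $d$. They also asked whether $\Rm$ is superlinear for random cubic graphs. Balko, Jel\'inek and Valtr~\cite{BJV} showed that it is. They proved that for $d\ge 3$, the uniformly random $d$-regular graph $G_{n,d}$ on $n$ vertices satisfies
\[
\Rm(G_{n,d})\ge \frac{n^{3/2-1/d}}{4\log n\log\log n}
\]
asymptotically almost surely (a.a.s.), whereas $\Rm$ is linear for graphs of maximum degree two. They raised the problem of closing the gap between their lower bound and the above upper bound, at least for $d=3$; see also the survey of Balko~\cite{Balko}. These bounds do not decide whether the exponent has to grow with $d$, or even whether it ever exceeds $3/2$.

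In this paper, we close the gap for random regular graphs up to an absolute constant factor in the exponent. In Section~\ref{s:random}, we show that for every fixed $d\ge3$, a.a.s.
\[
n^{(\log d)/125}\le \Rm(G_{n,d})\le n^{14\log d+16}.
\]
In Section~\ref{s:general}, we treat all graphs of maximum degree $d$ and lower the exponent from $O(d\log d)$ to $2^{O(\sqrt{\log d\log\log d})}$. We do not know whether $O(\log d)$ suffices for all of them. Our results concern the growth of the exponent with $d$, and they give nothing new for $d=3$.

The upper bounds are based on an idea that Cibulka, Gao, Kr\v{c}\'al, Valla and Valtr~\cite{CGKVV} developed for geometric Ramsey numbers and applied to ordered paths. They reserve an interval for each vertex of a path. Either the path can be embedded in red with each vertex in its own interval, or two of the intervals contain the parts of a large blue complete bipartite graph. Repeating the argument inside both parts doubles the size of a blue clique, and each doubling costs a factor $O(n)$. The same scheme gives the bound of Conlon et al., with a factor $n^{O(r)}$ for each doubling, and the recent bound $O(n^{1+\lceil\log\chi\rceil})$ of Gishboliner and Li~\cite{GL} for ordered forests. We choose the reserved sets so that the embedding can fail only on a $2$-degenerate part of $G_{n,d}$. A doubling then costs $O(n^7)$, whatever the degree.

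All logarithms are binary, and $[k]=\{1,\dots,k\}$. The integer $d\ge 3$ is always fixed. We assume that $n$ is sufficiently large in terms of all fixed parameters, and inside proofs the constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ may depend on them. The edges of $K_N$ are coloured red and blue, and a \emph{$c$-neighbour} is a neighbour in colour $c$. For disjoint nonempty sets $A$ and $B$, let $\rho_c(A,B)$ be the fraction of the edges between them that have colour $c$. The \emph{relative size} of $A'\subseteq A$ is $|A'|/|A|$. We write $A\prec B$ if all of $A$ precedes all of $B$. A sequence $(B_i)_{i=1}^k$ of nonempty sets is \emph{increasing} if $B_1\prec\dots\prec B_k$, and its \emph{width} is $\min_i|B_i|$. An increasing sequence is \emph{blue $\eps$-pure} if $\rho_{\rm red}(B_i,B_j)\le\eps$ for all $i<j$. Red $\eps$-pure sequences are defined symmetrically, and a sequence is \emph{$\eps$-pure} if it is of one of these two kinds. A pure sequence of length two is a \emph{pure pair}.

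\section{Random regular graphs}\label{s:random}

We prove the upper bound in Subsection~\ref{s:upper} and the lower bound in Subsection~\ref{s:lower}. Both need the following standard estimate.

\begin{lem}\label{l:config}
The probability that $m\le dn/4$ given pairs of vertices are all edges of $G_{n,d}$ is at most $C_d(2d/n)^m$, where $C_d$ depends only on $d$.
\end{lem}

\begin{proof}
In the configuration model of Bollob\'as~\cite{Bol}, each vertex is replaced by $d$ points and a random perfect matching of the $dn$ points is chosen. The resulting multigraph is simple with probability bounded away from zero, and conditioned on this it is $G_{n,d}$. There are at most $d^{2m}$ ways to realise the given pairs by disjoint pairs of points. Each occurs with probability $\prod_{i=1}^{m}(dn-2i+1)^{-1}\le(2/(dn))^m$.
\end{proof}

\subsection{Upper bound}\label{s:upper}

A graph on $n$ vertices is \emph{$\delta$-sparse} if every set $X$ of at most $\delta n$ vertices spans at most $5|X|/4$ edges.

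\begin{thm}\label{t:sparse}
Fix $\delta>0$ and an integer $h\ge1$. If $H$ is a $\delta$-sparse ordered graph on $n$ vertices with maximum degree at most $d$ and interval chromatic number at most $2^h$, then $R_o(H)\le n^{14h+2}$.
\end{thm}

\begin{cor}\label{c:upper}
A.a.s., $\Rm(G_{n,d})\le n^{14\log d+16}$.
\end{cor}

\begin{proof}
Let $\delta$ be small in terms of $d$. By Lemma~\ref{l:config}, the probability that some $x\le\delta n$ vertices span at least $m=\lceil 5x/4\rceil$ edges is at most
\[
C_d\Big(\frac{en}{x}\Big)^x\Big(\frac{ex^2}{2m}\cdot\frac{2d}{n}\Big)^m\le C_d\Big(e(ed)^{5/4}(x/n)^{1/4}\Big)^x .
\]
The sum over $1\le x\le\delta n$ tends to zero, so $G_{n,d}$ is a.a.s.\ $\delta$-sparse. It has an ordering of interval chromatic number at most $d+1$, and we apply Theorem~\ref{t:sparse} with $h=\lfloor\log d\rfloor+1$.
\end{proof}

In the rest of this subsection, $k=2^h$ is fixed and $H$ is an ordered graph on $n$ vertices with maximum degree at most $d$. Its vertex set is partitioned into independent intervals $V_1\prec\dots\prec V_k$, some of which may be empty. Sparsity is not assumed until the proof of Theorem~\ref{t:sparse}.

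The first two lemmas are the two steps of the argument from~\cite{CGKVV}, with densities in place of complete bipartite graphs. In this form they are essentially known~\cite{GRR,CFLS}.

\begin{lem}\label{l:greedy}
Let $F$ be an $r$-degenerate graph with maximum degree at most $d$, let $(A_v)_{v\in V(F)}$ be disjoint nonempty sets, let $c$ be a colour and let $0<\eps<1$. Then either $F$ can be embedded in colour $c$ with every $v$ mapped into $A_v$, or for some edge $uv$ there are $B_u\subseteq A_u$ and $B_v\subseteq A_v$ of relative size at least $\eps^r/(d+1)$ with $\rho_c(B_u,B_v)\le\eps$.
\end{lem}

\begin{proof}
Assume that there are no such $B_u$ and $B_v$. We embed the vertices along a list witnessing the degeneracy. For an unembedded vertex $v$ with $j\le r$ embedded neighbours, let $C_v\subseteq A_v$ be the set of common $c$-neighbours of their images. We maintain $|C_v|\ge\eps^j|A_v|$.

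Let $u$ be the next vertex. For each unembedded neighbour $v$ of $u$, the vertices of $A_u$ with fewer than $\eps|C_v|$ $c$-neighbours in $C_v$ form a set of relative size less than $\eps^r/(d+1)$. These at most $d$ sets do not cover $C_u$, and we map $u$ to an uncovered vertex of $C_u$.
\end{proof}

\begin{lem}\label{l:doubling}
Let $Q\ge1$ and $\eps>0$. Assume that every set $U$ of at least $Q$ vertices contains an $\eps$-pure pair of width at least $|U|/Q$. Then for every $w\ge1$, every set of at least $(2Q)^{2h}w$ vertices contains a $2k\eps$-pure sequence of length $k$ and width at least $w$.
\end{lem}

\begin{proof}
We show by induction on $a+b$, where $0\le a,b\le h$, that every set $U$ of size at least $(2Q)^{a+b}w$ contains a $2k\eps$-pure sequence of width at least $w$ that is either red of length $2^a$ or blue of length $2^b$. If $a=0$ or $b=0$, the sequence $(U)$ will do.

Otherwise take an $\eps$-pure pair $(A,B)$ in $U$ of width at least $|U|/Q$. By symmetry, let it be blue. At least half of the vertices of $A$ have at most $2\eps|B|$ red neighbours in $B$. We apply the induction hypothesis for $(a,b-1)$ to the set of these vertices. We are done unless it gives a blue sequence $(A_i)_{i=1}^s$ with $s=2^{b-1}$. Since $\rho_{\rm red}(A_i,B)\le2\eps$ for all $i$, at least half of the vertices of $B$ have at most $4s\eps|A_i|$ red neighbours in every $A_i$. We apply the same hypothesis to the set of these vertices. If it also gives a blue sequence, we concatenate the two sequences, using $4s\le2k$.
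\end{proof}

A \emph{placement} of $H$ is a family $(A_v)_{v\in V(H)}$ of nonempty sets with $A_u\prec A_v$ whenever $u\prec v$. An embedding that maps each $v$ into $A_v$ automatically preserves the order. Given an increasing sequence of $km$ sets with $m\ge2n$, we define a \emph{random placement} as follows. Cut the sequence into $k$ runs of $m$ consecutive sets. Choose $s_1,\dots,s_k\in\{0,\dots,m-n\}$ uniformly and independently, and give to the $j$th vertex of $V_i$ the $(s_i+j)$th set of the $i$th run. A vertex receives any particular set with probability at most $2/m$, and the sets received by vertices from pairwise different intervals $V_i$ are mutually independent.

\begin{lem}\label{l:place}
A blue $\eta$-pure sequence $(B_i)_{i=1}^k$ of width $w\ge2n$ contains a placement of $H$ with $|A_v|\ge w/(4n)$ for all $v$ and $\sum_{uv\in E(H)}\rho_{\rm red}(A_u,A_v)\le8dn\eta$.
\end{lem}

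\begin{proof}
Split each $B_i$ into $2n$ consecutive parts of size at least $|B_i|/(4n)$ and take a random placement. An edge between $V_i$ and $V_j$ receives any given pair of parts with probability at most $n^{-2}$. Its expected contribution to the sum is thus at most $16\rho_{\rm red}(B_i,B_j)\le16\eta$, and there are at most $dn/2$ edges.
\end{proof}

\begin{cor}\label{c:finish}
Fix a positive integer $p$ and let $N\ge n^{2hp+2}$. If every set $U$ of at least $n^p$ vertices of $K_N$ contains an $n^{-2}$-pure pair of width at least $|U|/n^p$, then $K_N$ contains a monochromatic copy of $H$.
\end{cor}

\begin{proof}
Lemma~\ref{l:doubling} gives a $2kn^{-2}$-pure sequence, say blue, of length $k$ and width at least $2n$. Take the placement from Lemma~\ref{l:place} and map each $v$ to an independent random vertex of $A_v$. The expected number of edges of $H$ mapped to red edges is at most $16dk/n<1$.
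\end{proof}

We say that a pair $(A,B)$ is \emph{$\eps$-good in colour $c$} if $\rho_c(A',B')>\eps$ for all $A'\subseteq A$ and $B'\subseteq B$ of relative size at least $\eps^{2d}$. The key lemma finds a placement in which almost all edges get good pairs. The power of $n$ that it loses depends neither on $d$ nor on $k$.

\begin{lem}\label{l:key}
For every fixed $\gamma\in(0,1)$ there is $\alpha=\alpha(d,k,\gamma)>0$ with the following property. For every set $U$ of at least $n^3$ vertices there are a colour $c$, a number $\eps\in(0,1/(4d)]$ and a placement of $H$ in $U$ such that $|A_v|\ge\alpha|U|/n^2$ for all $v$, and $(A_u,A_v)$ is $\eps$-good in colour $c$ for all but at most $\gamma n$ edges $uv$ of $H$.
\end{lem}

The proof of Lemma~\ref{l:key} is postponed to Section~\ref{s:key}.

\begin{proof}[\bf Proof of Theorem~\ref{t:sparse}]
Suppose that a colouring of $K_N$ with $N=n^{14h+2}$ has no monochromatic copy of $H$. Let $U$ be any set of at least $n^7$ vertices. We will find an $n^{-2}$-pure pair of width at least $|U|/n^7$ in $U$, which contradicts Corollary~\ref{c:finish}.

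Apply Lemma~\ref{l:key} with $\gamma=\min\{\delta,1\}/6$. Let $X_0$ consist of the endpoints of the edges whose pairs are not $\eps$-good in colour $c$, so $|X_0|\le\delta n/3$. Starting from $X_0$, keep adding a vertex with at least two neighbours in the current set for as long as there is one. Let $X$ be the final set. If $X_0$ is empty, then so is $X$. Otherwise there are fewer than $2|X_0|$ additions, since $H$ is $\delta$-sparse and so $3|X_0|$ vertices cannot span $4|X_0|$ edges. Hence $|X|\le\delta n$. All subgraphs of $H[X]$ have average degree at most $5/2$, so $H[X]$ is $2$-degenerate. Every vertex outside $X$ has at most one neighbour in $X$, and all its edges have good pairs.

For $u\in X$, let $A'_u$ be the set of vertices of $A_u$ that have more than $\eps|A_v|$ $c$-neighbours in $A_v$ for every neighbour $v\notin X$ of $u$. Then $|A'_u|\ge(1-d\eps^{2d})|A_u|\ge|A_u|/2$. Apply Lemma~\ref{l:greedy} to $H[X]$ and the sets $A'_u$, with $r=2$ and with $n^{-2}$ in place of $\eps$. Its second outcome is an $n^{-2}$-pure pair of width at least
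\[
\frac{n^{-4}}{d+1}\cdot\frac{\alpha|U|}{2n^2}\ge\frac{|U|}{n^7},
\]
as required.

It remains to exclude the first outcome, in which $H[X]$ is embedded in colour $c$. If $v\notin X$ has a neighbour in $X$, let $A'_v\subseteq A_v$ be the set of $c$-neighbours of the image of this neighbour. For the other $v\notin X$ let $A'_v=A_v$. In both cases $|A'_v|\ge\eps|A_v|$. Apply Lemma~\ref{l:greedy} to $H-X$ and the sets $A'_v$ with $r=d$. Since $\eps^{d+1}/(d+1)\ge\eps^{2d}$ and all the pairs $(A_u,A_v)$ involved are $\eps$-good, we obtain an embedding of $H-X$. It completes a monochromatic copy of $H$, which is impossible.
\end{proof}

\subsection{Lower bound}\label{s:lower}

\begin{thm}\label{t:lower}
A.a.s., every ordering $H$ of $G_{n,d}$ satisfies $R_o(H)\ge n^{(\log d)/125}$.
\end{thm}

Since $R_o(H)\ge n$, we may assume that $\log d>125$. In this subsection, let
\[
L=\Big\lfloor\frac{\log d-16}{12}\Big\rfloor,\quad b=\lfloor n^{1/8}\rfloor,\quad N=b^L,\quad t=b^4,\quad \theta=b^{-1/4},\quad \mu=\frac{2^{-5L}}{12}.
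\]
We have $L/8>(\log d)/125$, and so $N\ge n^{(\log d)/125}$. Moreover $\sqrt d\ge2^{6L+8}$, which gives
\begin{equation}\label{e:mu}
\mu/L\ge20/\sqrt d.
\end{equation}

We use only one property of $G_{n,d}$. It is a variant of a lemma of Balko et al.~\cite{BJV} that applies to all large subfamilies of a partition.

\begin{lem}\label{l:spread}
A.a.s.\ the following holds for every partition of $V(G_{n,d})$ into $t$ parts with sizes between $n/(2t)$ and $2n/t$. In every family of at least $20t/\sqrt d$ parts, at least $2\theta t^2$ pairs of distinct parts are joined by an edge.
\end{lem}

\begin{proof}
By Friedman's theorem~\cite{Fri}, a.a.s.\ all eigenvalues of $G_{n,d}$ other than the largest have absolute value at most $2\sqrt{d-1}+o(1)\le2\sqrt d$. The expander mixing lemma~\cite{AC} then says that every vertex set $S$ spans at least $|S|(d|S|/n-2\sqrt d)/2$ edges. The union of our family has at least $10n/\sqrt d$ vertices, so it spans more than $20n$ edges.

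If the conclusion fails, there are thus a partition and a collection of fewer than $2\theta t^2$ pairs of parts such that $20n$ edges lie between these pairs or inside single parts. The partition and the collection can be chosen in at most $t^n2^{t^2}\le(2b^4)^n$ ways. They allow at most $3\theta t^2(2n/t)^2=12\theta n^2$ pairs of vertices. By Lemma~\ref{l:config}, the probability of this event is at most
\[
(2b^4)^n\, C_d\Big(\frac{12e\theta n^2}{20n}\cdot\frac{2d}{n}\Big)^{20n}\le C_d\Big(\frac{2(4d)^{20}}{b}\Big)^n=o(1). \qedhere
\]
\end{proof}

Our colouring is built from randomly chosen pairs of intervals at many scales, an idea that Fox~\cite{Fox} used for Stanley--Wilf limits. For $0\le\ell\le L$, split $[N]$ into $b^\ell$ equal intervals, called the \emph{nodes of level $\ell$}. Under inclusion, the nodes form a $b$-ary tree. An \emph{ancestor} of a node is a node of positive level that properly contains it. Independently for each unordered pair of distinct nodes of the same level, \emph{mark} the pair red with probability $1/(2b)$, mark it blue with probability $1/(2b)$, and otherwise leave it unmarked. An edge $xy$ of $K_N$ gets the colour of the marked pair $\{I,J\}$ of the smallest level with $x\in I$ and $y\in J$. If there is no such pair, the edge is red.

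A \emph{subtree} is a set of nodes of positive level that is closed under taking ancestors. A set of marked pairs is \emph{thin} if every subtree with $m\le\sqrt b$ nodes contains at most $4m$ of them. Two nodes of the same level are \emph{linked} if an ancestor of one and an ancestor of the other form a marked pair. No node is linked to itself, and the links on level $\ell$ depend only on the marks on levels less than $\ell$.

\begin{lem}\label{l:thin}
A.a.s.\ the set of all marked pairs is thin.
\end{lem}

\begin{proof}
A subtree with $m$ nodes is described by a rooted plane tree with $m$ edges labelled by $[b]$, so there are at most $(4b)^m$ of them. For $m\le\sqrt b$, each contains $4m$ marked pairs with probability at most $(em/(8b))^{4m}\le b^{-2m}$. Finally, $\sum_{m\ge1}(4/b)^m=o(1)$.
\end{proof}

\begin{lem}\label{l:free}
Assume that the marked pairs of levels less than $\ell$ form a thin set. Then every sequence of $s\le\sqrt b/L$ nodes of level $\ell$, with repetitions allowed, has at least $2^{-5L}s$ terms no two of which are linked.
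\end{lem}

\begin{proof}
The ancestors of the terms form a subtree $T$ with at most $\sqrt b$ nodes. For a marked pair $e$ in $T$, let $T_e\subseteq T$ consist of the two nodes of $e$ and their ancestors. Any family $E$ of such pairs is contained in the subtree $\bigcup_{e\in E}T_e$, which therefore has at least $|E|/4$ nodes. By Hall's theorem, we can charge each $e$ to a node of $T_e$ so that no node is charged more than four times. Choose a node of $e$ contained in the node to which $e$ is charged and call it the \emph{tail} of $e$. The other node of $e$ is its \emph{head}.

Let $I$ be a term. A pair whose tail is an ancestor of $I$ is charged to an ancestor of $I$, so there are at most $4L$ such pairs. Their heads are not ancestors of $I$, because $I$ has at most one ancestor on each level. Keep each node of $T$ independently with probability $1/2$, and select $I$ if all its ancestors are kept and none of these heads is kept. Each term is selected with probability at least $2^{-5L}$. If two selected terms were linked by a pair $e$, then the head of $e$ would be both kept and not kept.
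\end{proof}

We pass from short sequences to large families by a counting argument in the manner of Kleitman and Winston~\cite{KW}.

\begin{lem}\label{l:fewlinks}
Assume that the marked pairs of levels less than $\ell$ form a thin set, and let $(I_j)_{j\in Z}$ be a finite nonempty family of nodes of level $\ell$, not necessarily distinct. Then there is $Y\subseteq Z$ with $|Y|\ge\mu|Z|$ such that $I_i$ and $I_j$ are linked for at most $\theta|Z|^2$ pairs $\{i,j\}\subseteq Y$.
\end{lem}

\begin{proof}
Let $z=|Z|$, $s=\lfloor\sqrt b/L\rfloor$, $q=\lceil2^{-5L}s\rceil$ and $f=\lfloor1/\theta\rfloor$. Note that $f=o(q)$. Call two indices linked if their nodes are linked, and let $\Phi$ be the number of sequences in $Z^q$ with no two linked terms. By Lemma~\ref{l:free}, we have $z^s\le\binom sq\Phi z^{s-q}$. Hence
\[
\Phi\ge\Big(\frac{qz}{es}\Big)^q\ge(4\mu z)^q.
\]

Suppose that $Y$ does not exist, and choose the terms of a sequence counted by $\Phi$ one by one. The next term always lies in the set $Z'$ of indices linked to no earlier term. Call an index in $Z'$ \emph{heavy} if it is linked to at least $\theta z$ indices in $Z'$. The indices of $Z'$ that are not heavy contain at most $\theta z^2$ linked pairs, so there are fewer than $\mu z$ of them. Choosing a heavy index removes at least $\theta z$ indices from $Z'$, so this happens at most $f$ times. By first fixing $f$ positions that include all the heavy choices, we get
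\[
\Phi\le\binom qf z^f(\mu z)^{q-f}\le\mu^{-f}(2\mu z)^q.
\]
Thus $2^q\le\mu^{-f}$, which contradicts $f=o(q)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:lower}]
Let $H$ be any ordering of a graph with the property from Lemma~\ref{l:spread}. Split $V(H)$ into intervals $P_1\prec\dots\prec P_t$ whose sizes differ by at most one. A \emph{pattern} consists of a level $\ell<L$, a set $Z\subseteq[t]$ with $|Z|\ge t/L$, and a family $(I_j)_{j\in Z}$ of nodes of level $\ell$ in which no node occurs more than $b$ times. There are at most $L(N+1)^t=e^{O(t\log b)}$ patterns.

We first show that every increasing map $\phi\colon V(H)\to[N]$ has a pattern with $\phi(P_j)\subseteq I_j$ for all $j\in Z$. Let $I_j$ be the smallest node containing $\phi(P_j)$. Its level is less than $L$, as $|P_j|\ge2$. One of the $b-1$ boundaries between the children of $I_j$ separates the first and the last element of $\phi(P_j)$, and no boundary does so for two values of $j$. So every node occurs at most $b$ times, and it suffices to take the most frequent level.

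Now fix a pattern and a colour $c$, and reveal the marks on levels less than $\ell$. Assume that they form a thin set, and take $Y$ from Lemma~\ref{l:fewlinks}. By~\eqref{e:mu}, we have $|Y|\ge20t/\sqrt d$. By Lemma~\ref{l:spread}, there are at least $\theta t^2$ pairs $\{i,j\}\subseteq Y$ such that $H$ has an edge between $P_i$ and $P_j$ and the nodes $I_i$ and $I_j$ are not linked. At most $bt$ of these pairs have $I_i=I_j$. The others yield at least $(\theta t^2-bt)/b^2\ge\theta t^2/(2b^2)$ different pairs of distinct nodes of level $\ell$. The probability that none of them is marked with colour $c$ is at most
\[
\exp\Big(-\frac{\theta t^2}{4b^3}\Big)=\exp\Big(-\frac{b^{3/4}t}{4}\Big).
\]
If one of them is marked with colour $c$, then all edges between its two nodes have colour $c$, because the nodes are not linked. Every $\phi$ with our pattern then maps some edge of $H$ to an edge of colour $c$.

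A subset of a thin set is thin. So by Lemma~\ref{l:thin} and the union bound over all patterns and both colours, a.a.s.\ every copy of $H$ in $K_N$ has both a red and a blue edge. Hence $R_o(H)>N$.
\end{proof}

\section{Generalisation to all graphs of bounded degree}\label{s:general}

\begin{thm}\label{t:general}
There is an absolute constant $C$ such that for every fixed $d\ge3$ and all sufficiently large $n$, every graph $G$ on $n$ vertices with maximum degree at most $d$ satisfies $\Rm(G)\le n^{g(d)}$, where $g(d)=2^{C\sqrt{\log d\log\log d}}$.
\end{thm}

Every vertex of $G$ has at most $d^4$ other vertices within distance four. Let $h=\lceil\log(d^4+1)\rceil$ and $k=2^h$. By greedy colouring, we can partition $V(G)$ into sets $V_1,\dots,V_k$ so that distinct vertices at distance at most four lie in different sets. In this section, $H$ is an ordering of $G$ with $V_1\prec\dots\prec V_k$.

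Small subgraphs of $H$ may now be dense, so we need another way to control the part on which the embedding can fail. The next lemma shows that in a purer sequence this part has a smaller degree. A failure then produces a still purer pair at a moderate cost.

\begin{lem}\label{l:boost}
Fix an integer $r\ge1$. Assume that there is no monochromatic copy of $H$, and let $(B_i)_{i=1}^k$ be a $2kn^{-3/r}$-pure sequence of width $w\ge4n$. Then for every $\eps\in(0,1)$, the set $\bigcup_iB_i$ contains an $\eps$-pure pair of width at least $\eps^rw/n^2$.
\end{lem}

\begin{proof}
Let the sequence be blue, and put $\eta=2kn^{-3/r}$ and $\zeta=2^{-6d}$. Split each $B_i$ into $4n$ consecutive parts of size at least $|B_i|/(8n)$. Two parts of different sets $B_i$ \emph{clash} if the red density between them exceeds $\zeta$. The parts of any one $B_i$ are involved in at most $64k\eta n^2/\zeta$ clashes in total. Keep the $2n$ parts of $B_i$ with the fewest clashes, so that each of them has $O(\eta n)$ clashes. Take a random placement of $H$ in the kept parts. Call an edge $uv$ \emph{bad} if $A_u$ and $A_v$ clash, and let $X$ be the set of endpoints of the bad edges.

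Suppose that a vertex $v$ has at least $r$ neighbours in $X$. Choose a bad edge at each of them, and take a spanning forest of the graph formed by the chosen edges. It has at least $r/2$ edges, and its vertices are within distance two of $v$. There are $O(n)$ choices for $v$ and a forest with these two properties. The vertices of such a forest lie in different intervals $V_i$, so their sets are mutually independent. Revealing them from the roots to the leaves, we see that all edges of the forest are bad with probability $O(\eta^{r/2})=O(n^{-3/2})$. We can therefore fix a placement in which every vertex has fewer than $r$ neighbours in $X$. In particular, $H[X]$ is $r$-degenerate.

For $u\in X$, let $A'_u$ be the set of vertices of $A_u$ that have at most $2d\zeta|A_v|$ red neighbours in $A_v$ for every neighbour $v\notin X$ of $u$. Such edges $uv$ are not bad, so $|A'_u|\ge|A_u|/2$. Apply Lemma~\ref{l:greedy} to $H[X]$, the sets $A'_u$ and the colour blue. Its second outcome is an $\eps$-pure pair of width at least $\eps^rw/(16(d+1)n)\ge\eps^rw/n^2$.

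In the first outcome, $H[X]$ is embedded in blue. For $v\notin X$, let $A'_v\subseteq A_v$ be the set of common blue neighbours of the images of the neighbours of $v$ in $X$. Then $|A'_v|\ge(1-2d^2\zeta)|A_v|\ge|A_v|/2$. For an edge $uv$ of $H-X$, any subsets of $A'_u$ and $A'_v$ of relative size at least $2^{-d}/(d+1)$ have red density at most $4^{d+1}(d+1)^2\zeta<1/2$. So Lemma~\ref{l:greedy}, with $d$ and $1/2$ in place of $r$ and $\eps$, completes a blue copy of $H$. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:general}]
Let $j=\lceil\sqrt{\log d/\log h}\,\rceil$ and $\lambda=\lceil d^{1/j}\rceil$. For $0\le i\le j$, let $r_i=\lambda^{j-i}$. Define $p_0=5$ and $p_{i+1}=2hp_i+3\lambda+3$. Consider a colouring with no monochromatic copy of $H$. We show by induction on $i$ that every set $U$ of at least $n^{p_i}$ vertices contains an $n^{-3/r_i}$-pure pair of width at least $|U|/n^{p_i}$.

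For $i=0$, split $U$ into $n$ consecutive parts of size at least $|U|/(2n)$. They form a placement of $H$. Apply Lemma~\ref{l:greedy} with $r=d$ and $\eps=n^{-3/r_0}$. Since $r_0\ge d$, the resulting pair has width at least $|U|/(2(d+1)n^4)\ge|U|/n^5$.

Now assume the statement for some $i<j$ and let $|U|\ge n^{p_{i+1}}$. By Lemma~\ref{l:doubling}, $U$ contains a $2kn^{-3/r_i}$-pure sequence of length $k$ and width at least $|U|/n^{2hp_i+1}\ge4n$. Apply Lemma~\ref{l:boost} with $r=r_i$ and $\eps=n^{-3/r_{i+1}}$. As $\eps^r=n^{-3\lambda}$, we obtain the statement for $i+1$.

Since $r_j=1$, Corollary~\ref{c:finish} gives $R_o(H)\le n^{2hp_j+2}$. The recurrence implies $p_j\le5\lambda(4h)^j$. Both $\log\lambda$ and $j\log(4h)$ are at most an absolute constant times $\sqrt{\log d\log\log d}$, and the theorem follows.
\end{proof}

\section{Proof of Lemma~\ref{l:key}}\label{s:key}

A \emph{system} is an increasing sequence $(W_i)_{i=1}^M$ of sets. An \emph{$\alpha$-subsystem} is obtained by keeping at least $\alpha M$ of the sets and replacing each of them by a subset of relative size at least $\alpha$. We show that if no large subsystem has almost all pairs good in red, then a whole blue pure sequence can be found across the sets of the system, with only a constant loss in each set.

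\begin{cl}\label{cl:system}
For every integer $\ell\ge1$ and all $\eta,\tau\in(0,1)$ there are $\alpha\in(0,1]$ and $M_0$, depending only on $d,\ell,\eta,\tau$, such that every system $(W_i)_{i=1}^M$ with $M\ge M_0$ satisfies at least one of the following conditions.
\begin{enumerate}
\item\label{it:pure} For at least $\alpha M^\ell$ sets $T\subseteq[M]$ of size $\ell$, there is a blue $\eta$-pure sequence $(B_j)_{j\in T}$ in which each $B_j\subseteq W_j$ has relative size at least $\alpha$.
\item\label{it:good} There are $\eps\in(0,\eta]$ and an $\alpha$-subsystem, consisting of $M'$ sets, in which all but at most $\tau M'^2$ pairs of sets are $\eps$-good in red.
\end{enumerate}
\end{cl}

\begin{proof}
We use induction on $\ell$. For $\ell=1$, condition~\ref{it:pure} holds with $\alpha=M_0=1$. Assume that $\alpha$ and $M_0$ work for $\ell$, and put
\[
\eps=\alpha\eta/2,\qquad \xi=\eps^{2d},\qquad \beta=\tau\xi/4,\qquad \alpha'=\alpha\beta^{\ell+1}/2.
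\]
We show that $\alpha'$ and $M_0/\beta$ work for $\ell+1$. Consider a system with $M\ge M_0/\beta$ for which condition~\ref{it:good} fails with $\alpha'$.

The system is its own subsystem, so more than $\tau M^2$ pairs $(W_i,W_j)$ with $i<j$ are not $\eps$-good in red. Each such pair has subsets of relative size at least $\xi$ with red density at most $\eps$. By discarding at most half of the first subset, we obtain $A_{ij}\subseteq W_i$ of relative size at least $\xi/2$ and $B_{ij}\subseteq W_j$ of relative size at least $\xi$ such that
\begin{equation}\label{e:degree}
\text{every vertex of $A_{ij}$ has at most $2\eps|B_{ij}|$ red neighbours in $B_{ij}$.}
\end{equation}

Let $i\in[M]$ and let $T$ be a set of $\ell$ indices larger than $i$. We call $(i,T)$ \emph{useful} if $B_{ij}$ is defined for all $j\in T$ and there is a blue $\eta$-pure sequence $(B_j)_{j\in T}$ with $B_j\subseteq B_{ij}$ and $|B_j|\ge\alpha|B_{ij}|$. In this case, let $A_{iT}=\bigcap_{j\in T}A_{ij}$. By~\eqref{e:degree}, every vertex of $A_{iT}$ has at most $\eta|B_j|$ red neighbours in each $B_j$. Also $|B_j|\ge\alpha\xi|W_j|\ge\alpha'|W_j|$. So it is enough to find $\alpha'M^{\ell+1}$ useful pairs with $|A_{iT}|\ge\alpha'|W_i|$. Putting $A_{iT}$ in front of $(B_j)_{j\in T}$ then gives condition~\ref{it:pure}.

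Choose $i\in[M]$ and then $x\in W_i$ uniformly at random, and let $J=\{j:x\in A_{ij}\}$. The expected size of $J$ is at least $\tau\xi M/2=2\beta M$, so $|J|\ge\beta M$ with probability at least $\beta$. When this happens, $(B_{ij})_{j\in J}$ is a $\beta$-subsystem with at least $M_0$ sets, and we apply the induction hypothesis to it. It cannot satisfy condition~\ref{it:good}, because $\alpha\beta\ge\alpha'$. Hence $(i,T)$ is useful for at least $\alpha(\beta M)^\ell$ sets $T\subseteq J$, and $x\in A_{iT}$ for each of them. Taking the expectation, we get
\[
\sum_{(i,T)\text{ useful}}\frac{|A_{iT}|}{|W_i|}\ge M\cdot\beta\cdot\alpha(\beta M)^\ell=2\alpha'M^{\ell+1}.
\]
The sum has at most $M^{\ell+1}$ terms and none exceeds $1$. So at least $\alpha'M^{\ell+1}$ terms are at least $\alpha'$.
\end{proof}

We can now prove the lemma. Let
\[
\eps_0=\frac1{4d},\qquad \eta=\frac{\gamma\eps_0^{4d+1}}{8d},\qquad \tau=\frac{\gamma}{8dk^2},
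\]
and let $\alpha_0$ be the constant given by Claim~\ref{cl:system} for $\ell=k$. Split $U$ into $M=\lceil2kn/\alpha_0\rceil$ consecutive parts of size at least $|U|/(2M)=\Omega(|U|/n)$, and apply the claim to this system.

If condition~\ref{it:pure} holds, we have a blue $\eta$-pure sequence of length $k$ and width $\Omega(|U|/n)$, which is at least $2n$. Lemma~\ref{l:place} gives a placement with sets of size $\Omega(|U|/n^2)$ in which all but at most $\gamma n$ edges $uv$ satisfy $\rho_{\rm red}(A_u,A_v)\le\eps_0^{4d+1}$. For such an edge, any two subsets of relative size at least $\eps_0^{2d}$ have red density at most $\eps_0$. Thus $(A_u,A_v)$ is $\eps_0$-good in blue.

If condition~\ref{it:good} holds, we have $\eps\le\eta\le1/(4d)$ and a system of $M'\ge2kn$ sets of size $\Omega(|U|/n)$ in which at most $\tau M'^2$ pairs are not $\eps$-good in red. Let $m=\lfloor M'/k\rfloor$, so $m\ge2n$ and $m\ge M'/(2k)$. Take a random placement in the first $km$ sets. An edge of $H$ receives a pair that is not $\eps$-good in red with probability at most $\tau M'^2(2/m)^2\le16k^2\tau$. The expected number of such edges is at most $8dk^2\tau n=\gamma n$, so some placement has the required properties. \qed

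\end{document}
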